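\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{Tr}

\title{Stable Co-Higgs Bundles on Projective Manifolds\\ and Compact Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine which projective manifolds carry stable co-Higgs bundles with non-zero trace-free field. Such bundles exist, for some Gauduchon metric, if and only if the manifold is uniruled or acquires new vector fields on a finite \'etale cover. On uniruled manifolds, we construct stable vector bundles with non-zero nilpotent fields in every large rank. On all other projective manifolds, we show that every stable co-Higgs bundle is the direct image of a stable bundle and a vector field on an \'etale cover. We also characterise rational connectedness in terms of co-Higgs bundles, and solve the existence problem on all compact complex surfaces, including those of class VII.
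\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq 2$, let $g$ be a Gauduchon metric on $X$, and let $V$ be a holomorphic vector bundle. A \emph{$V$-pair} $(E,\phi)$ is a holomorphic vector bundle $E$ together with a field $\phi\in H^0(X,\End E\otimes V)$ satisfying $\phi\wedge\phi=0$. This condition says that, at each point $x$, the endomorphisms $\phi(\lambda)$ with $\lambda\in V_x^*$ commute. The pair is \emph{stable} if
\[ \frac{\deg_g\mc S}{\rank\mc S}<\frac{\deg_g E}{\rank E} \]
for all subsheaves $\mc S\subset E$ with $0<\rank\mc S<\rank E$ and $\phi(\mc S)\subset\mc S\otimes V$, and \emph{semistable} if the weak inequality holds. We call it \emph{non-trivial} if $\phi$ is trace-free and non-zero, and we call $\phi$ \emph{nilpotent} if every $\phi(\lambda)$ is nilpotent.

Our main concern is the case where $V$ is the tangent bundle $\mc T_X$. The pairs are then the \emph{co-Higgs bundles}, which are the generalised holomorphic bundles on an ordinary complex manifold \cite{Gualtieri,Hitchin}. A basic problem, which goes back to Hitchin \cite{Hitchin,HitchinLectures} and Rayan \cite{RayanP1,RayanP2}, is to decide which manifolds carry non-trivial stable ones. Among curves, only $\mathbb P^1$ does. In higher dimensions, the expectation has been that their existence forces $X$ towards the negative end of the Kodaira spectrum \cite{RayanP2,BH1}.

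Several results support this expectation. Rayan \cite{RayanP2} excluded rank-2 examples on K3 surfaces and surfaces of general type. Corr\^ea \cite{Correa} showed that a compact K\"ahler surface with a stable rank-2 co-Higgs bundle whose field is non-zero and nilpotent must be uniruled. Ballico and Huh \cite{BH1} proved that, on a polarised manifold of non-negative Kodaira dimension, the bundle underlying a semistable co-Higgs bundle is semistable; the Calabi--Yau case is treated in \cite{BBGL}. For non-K\"ahler principal elliptic surfaces, Boulter and Moraru \cite{BM} showed that non-trivial stable examples occur only on Hopf surfaces. On the existence side, there is a canonical co-Higgs bundle $\mc O_X\oplus\mc T_X$, which is stable when $\mc T_X$ is semistable of positive degree, and there are constructions on particular rational varieties \cite{RayanP2,Vicente,BH2}.

In this article, we solve the problem for all projective manifolds, with no restriction on the rank or the dimension. The answer depends on uniruledness and on \'etale covers. If $f:Y\to X$ is a finite \'etale cover, then a bundle $W$ and a vector field $\xi$ on $Y$ give a co-Higgs bundle $f_*(W,\xi)$ on $X$. We say that $\xi$ is \emph{primitive} if it takes distinct values in $\mc T_X$ at the points of a general fibre of $f$.

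\begin{theorem*}
Let $X$ be a projective manifold.
\begin{enumerate}
\item If $X$ is uniruled, there is a Gauduchon metric for which, in every sufficiently large rank, some stable vector bundle has a non-zero nilpotent co-Higgs field.
\item If $X$ is not uniruled then, for every Gauduchon metric, the stable co-Higgs bundles are exactly the $f_*(W,\xi)$ with $Y$ connected, $W$ stable and $\xi$ primitive.
\end{enumerate}
\end{theorem*}

\begin{corollary*}
A projective manifold $X$ has a non-trivial stable co-Higgs bundle for some Gauduchon metric if and only if it is uniruled or $h^0(Y,\mc T_Y)>h^0(X,\mc T_X)$ for some connected finite \'etale cover $Y$ of $X$.
\end{corollary*}

These statements are proved in section \ref{projective}. They follow from a theorem of Campana and P\u aun \cite{CP} and from an exact criterion, established in sections \ref{structure} and \ref{construction}, which applies to any coefficient bundle and any fixed metric. In particular, it applies to every ample polarisation.

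\begin{theorem*}
Let $V$ be a vector bundle on a projective manifold with a Gauduchon metric, and let $\mu_{\max}(V)$ be the largest slope of a subsheaf of $V$.
\begin{enumerate}
\item If $\mu_{\max}(V)>0$, then in every sufficiently large rank there is a stable bundle with a non-zero nilpotent field, and also a stable $V$-pair whose underlying bundle is not semistable.
\item If $\mu_{\max}(V)\leq 0$, then every stable $V$-pair is the direct image of a stable bundle with a scalar field on a finite \'etale cover.
\end{enumerate}
\end{theorem*}

The difficulty in the first part is that the subsheaves of $V$ of positive slope need not be locally free, so the canonical construction does not give vector bundles. We get around this with one elementary modification along a divisor of large degree.

In section \ref{projective}, we also show that $X$ is rationally connected if and only if, for some metric, $\mc T_X$ is spanned by a nilpotent field on a stable bundle. We then settle the existence problem in rank 2. It turns out that $\mathbb P^n$ is the only Fano manifold of Picard number one with a non-trivial stable rank-2 co-Higgs bundle, so higher ranks cannot be avoided. Section \ref{surfaces} deals with surfaces that need not be algebraic:

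\begin{theorem*}
A compact complex surface has, for some Gauduchon metric, a stable co-Higgs bundle with non-zero nilpotent field if and only if it has Kodaira dimension $-\infty$ and its minimal model is not an Inoue surface of type $S^+$ or $S^-$. On every other surface, all stable co-Higgs bundles are \'etale direct images as above.
\end{theorem*}

We do not settle the problem for non-algebraic manifolds of dimension at least three. A final example shows that the link with the Kodaira dimension breaks down for non-K\"ahler threefolds.

\section{A structure theorem for stable pairs}\label{structure}

In this section, $X$ is a projective manifold or a compact complex surface. We fix a Gauduchon metric $g$ with fundamental form $\omega$, so that $\partial\bar\partial\omega^{n-1}=0$, and a vector bundle $V$.

\subsection{Slopes and positivity}

The degree of a torsion-free sheaf $\mc F$ is $\deg\mc F=\int_Xc_1(\det\mc F,h)\wedge\omega^{n-1}$, where $h$ is any Hermitian metric, and its slope is $\mu(\mc F)=\deg\mc F/\rank\mc F$; see \cite{LT}. A non-zero effective divisor $D$ has degree $\int_D\omega^{n-1}>0$. Stability of sheaves and of pairs can be tested on saturated subsheaves. When $X$ is projective, the degree depends only on the numerical class. As it is positive on effective divisors, it is given by intersection with a movable curve class \cite{BDPP}.

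We use three known facts.
\begin{enumerate}
\item[(F1)] Torsion-free sheaves have Harder--Narasimhan filtrations \cite{Bruasse}. We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme slopes. Then $\mu_{\max}(\mc F^*)=-\mu_{\min}(\mc F)$, and every map $\mc F\to\mc G$ vanishes if $\mu_{\min}(\mc F)>\mu_{\max}(\mc G)$.
\item[(F2)] If $\mc F$ is torsion-free and $\mc G$ is locally free, then $\mu_{\max}(\mc F\otimes\mc G)=\mu_{\max}(\mc F)+\mu_{\max}(\mc G)$. For projective manifolds, see \cite[Theorem 4.2]{GKP}. On a surface, stable reflexive sheaves are Hermitian--Einstein bundles \cite{Buchdahl}, so their tensor products are semistable, and the formula follows by filtering both factors.
\item[(F3)] A line bundle is pseudoeffective if and only if its degree is non-negative for every Gauduchon metric \cite{Lamari}.
\end{enumerate}

\begin{definition}
The \emph{positive part} $V_+$ of $V$ is the largest term of its Harder--Narasimhan filtration whose graded pieces all have positive slope. The \emph{span} of a field $\phi$ is the saturation in $V$ of the image of $\phi:(\End E)^*\to V$.
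\end{definition}

Thus $V_+=0$ exactly when $\mu_{\max}(V)\leq0$, and $V/V_+$ has no subsheaf of positive slope.

\subsection{Nilpotent fields}

Commuting nilpotent matrices have a common kernel. A nilpotent field $\phi:E\to E\otimes V$ therefore has a non-zero kernel as a map of sheaves.

\begin{proposition}\label{nilpotent}
Suppose that $V_+=0$, and let $(E,\phi)$ be a semistable $V$-pair. Then $E$ is semistable. If moreover $(E,\phi)$ is stable and $\phi$ is nilpotent, then $\phi=0$.
\end{proposition}

\begin{proof}
If $E$ is not semistable, let $E_1$ be the first term of its Harder--Narasimhan filtration. By (F2),
\[ \mu_{\min}(E_1)>\mu_{\max}(E/E_1)\geq\mu_{\max}((E/E_1)\otimes V). \]
The map $E_1\to(E/E_1)\otimes V$ induced by $\phi$ is thus zero. So $E_1$ is $\phi$-invariant and destabilises the pair, a contradiction.

Now let the pair be stable, with $\phi$ nilpotent and non-zero. Then $\ker\phi$ is an invariant subsheaf with $0<\rank\ker\phi<\rank E$, so $\mu(E/\ker\phi)>\mu(E)$. But $E/\ker\phi$ embeds in $E\otimes V$, and $\mu_{\max}(E\otimes V)\leq\mu(E)$ by (F2). This is again a contradiction.
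\end{proof}

The first half of this argument is standard; compare \cite{BH1,BBGL}. The second half has a version for arbitrary $V$.

\begin{proposition}\label{span}
The span of a nilpotent field on a stable bundle is contained in $V_+$.
\end{proposition}

\begin{proof}
The induced map $E\to E\otimes(V/V_+)$ has a non-zero kernel. If the map were non-zero, its image would have slope greater than $\mu(E)$, by stability of $E$. This contradicts (F2).
\end{proof}

\subsection{Direct images}

Let $f:Y\to X$ be a connected \'etale cover of degree $d$, and give $Y$ the Gauduchon metric $f^*g$. For a torsion-free sheaf $\mc S$ on $Y$, the line bundle $\det f_*\mc S$ differs from the norm of $\det\mc S$ by a torsion line bundle. Hence
\begin{equation}\label{push}
\mu(f_*\mc S)=\mu(\mc S)/d.
\end{equation}
If $\mc S\subset f^*V$, then $f_*\mc S\subset V\otimes f_*\mc O_Y$. The bundle $f_*\mc O_Y$ is unitary flat, hence semistable of degree zero. It follows from (F2) that $(f^*V)_+=0$ whenever $V_+=0$.

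Given a bundle $W$ on $Y$ and $\xi\in H^0(Y,f^*V)$, we write $f_*(W,\xi)$ for the $V$-pair $(f_*W,f_*(\id_W\otimes\xi))$. The trace of its field is $\rank(W)\tr_f\xi$, where $\tr_f$ is the sum over the fibres. We call $\xi$ \emph{primitive} if its $d$ values in $V_x$ are distinct for general $x\in X$.

\begin{lemma}\label{direct}
For any $V$, if $W$ is stable and $\xi$ is primitive, then $f_*(W,\xi)$ is stable.
\end{lemma}

\begin{proof}
Let $\mc S\subset f_*W$ be a saturated invariant subsheaf. Near a general point, choose a section $\lambda$ of $V^*$ that separates the values of $\xi$. The projections of $f_*W$ onto the summands given by the sheets are then polynomials in $\phi(\lambda)$, so they preserve $\mc S$. Since $\mc S$ is saturated, it is an $f_*\mc O_Y$-submodule everywhere. Thus $\mc S=f_*\mc S'$ for a subsheaf $\mc S'\subset W$, and we conclude by \eqref{push}.
\end{proof}

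\begin{theorem}\label{etale}
Suppose that $V_+=0$. The stable $V$-pairs are then exactly the pairs $f_*(W,\xi)$, where $f:Y\to X$ is a connected finite \'etale cover, $W$ is a stable bundle on $Y$, and $\xi\in H^0(Y,f^*V)$ is primitive.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{direct}. Let $(E,\phi)$ be a stable pair of rank $r$. At a point $x$, the commuting endomorphisms $\phi(\lambda)$ have joint eigenvalues $\xi_1,\dots,\xi_r\in V_x$, and
\[ \det\bigl(t-\operatorname{ad}\phi(\lambda)\bigr)=\prod_{i,j}\bigl(t-\lambda(\xi_i-\xi_j)\bigr)=\sum_k a_k(\lambda)\,t^{r^2-k} \]
for sections $a_k\in H^0(X,S^kV)$. Let $m$ be the largest index for which $a_m$ is not identically zero. The symmetric algebra of $V_x$ is a domain. So the number of ordered pairs $(i,j)$ with $\xi_i\neq\xi_j$ is at most $m$, with equality precisely on the set $X^\circ$ where $a_m\neq0$.

If $a_m$ vanished along a divisor $D$, then $\mc O_X(D)$ would be a subsheaf of $V^{\otimes m}$ of positive degree, contrary to (F2). Hence $X\setminus X^\circ$ has codimension at least two.

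We claim that the distinct eigenvalues form an \'etale cover of $X^\circ$. Near $x\in X^\circ$, choose a section $\lambda$ of $V^*$ that separates the distinct eigenvalues at $x$. The spectral projections of $\phi(\lambda)$ split $E$ near $x$ into $\phi$-invariant holomorphic subbundles, one for each distinct eigenvalue at $x$. Eigenvalues belonging to different summands remain distinct near $x$, and they already account for $m$ ordered pairs. Each summand therefore has a single eigenvalue at every nearby point. This eigenvalue is the trace divided by the rank, so it is holomorphic, which proves the claim.

We thus have a finite \'etale cover $Y^\circ\to X^\circ$, with a tautological section $\xi$ of the pullback of $V$. As $\pi_1(X^\circ)=\pi_1(X)$, it extends to a finite \'etale cover $f:Y\to X$. The projections onto the generalised eigenspaces define an algebra map $f_*\mc O_Y\to\End E$ over $X^\circ$, whose image commutes with $\phi$. Both this map and $\xi$ extend by Hartogs' theorem. Consequently, $E=f_*W$, and $\phi$ is the direct image of a field $\psi:W\to W\otimes f^*V$. The sheaf $W$ is locally a direct summand of $E$, so it is locally free. It has positive rank on each component of $Y$, and a stable pair is indecomposable, so $Y$ is connected.

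The field $\nu=\psi-\id_W\otimes\xi$ is nilpotent on $Y^\circ$, hence on $Y$. Direct images of $\nu$-invariant subsheaves are $\phi$-invariant, so $(W,\nu)$ is stable by \eqref{push}. Since $(f^*V)_+=0$, Proposition \ref{nilpotent} gives $\nu=0$. Thus $W$ is stable and $(E,\phi)=f_*(W,\xi)$, with $\xi$ primitive by construction.
\end{proof}

\begin{corollary}\label{newsections}
If $V_+=0$, then a non-trivial stable $V$-pair exists if and only if $h^0(Y,f^*V)>h^0(X,V)$ for some connected finite \'etale cover $f:Y\to X$.
\end{corollary}

\begin{proof}
If the pair $f_*(W,\xi)$ of Theorem \ref{etale} is non-trivial, then $\deg f\geq2$. The primitive section $\xi$ is then not a pullback.

Conversely, the inequality provides a section $\xi\neq0$ with $\tr_f\xi=0$. The germs of sections of $V$ obtained by composing $\xi$ with local inverses of $f$ form an intermediate cover $f':Y'\to X$. The section $\xi$ descends to a primitive section $\xi'$ on $Y'$ with trace zero. Then $f'_*(\mc O_{Y'},\xi')$ is non-trivial and stable.
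\end{proof}

\begin{remark}
The cases where $V$ is a line bundle of negative degree or the trivial line bundle are \cite[Propositions 2.1 and 2.2]{BM}. \'Etale covers also play a role in the study by Patel and Weissmann \cite{PW} of the Hitchin morphism of $K$-trivial varieties.
\end{remark}

\section{Stable bundles on projective manifolds}\label{construction}

We now assume that $X$ is projective, and construct pairs when $V_+\neq0$. The use of elementary modifications to produce stable bundles goes back to Maruyama \cite{Maruyama}; see also \cite[Section 5.2]{HL}. Here, the modification has to leave a prescribed, possibly singular, subsheaf untouched.

\subsection{Elementary modifications}

Let $A$ be a very ample line bundle on $X$. We begin with two lemmas.

\begin{lemma}\label{bounded}
Let $G$ be a vector bundle and let $c\in\mathbb R$. There is an integer $m$ such that $\mc S\otimes A^m$ is globally generated for every saturated subsheaf $\mc S\subset G$ with $\deg\mc S\geq c$.
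\end{lemma}

\begin{proof}
Embed $G$ in a direct sum of copies of some $A^k$. If $\mc S$ has rank $s$, then $\det\mc S\simeq A^{ks}(-\Delta)$ for an effective divisor $\Delta$, and $\int_\Delta\omega^{n-1}\leq ks\deg A-c$. Since $\omega$ dominates a positive multiple of a K\"ahler form in $c_1(A)$, the numbers $\Delta\cdot A^{n-1}$ are bounded above. The slopes of the sheaves $\mc S$ with respect to $A$ are therefore bounded below.

By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the saturated subsheaves of $G$ with $A$-slope bounded below form a bounded family. A single twist thus makes all of them globally generated.
\end{proof}

\begin{lemma}\label{quotient}
Let $\mc C$ be a torsion-free sheaf with a locally free direct summand of rank at least $n$. Let $D\subset X$ be a smooth connected divisor, and let $m\in\mathbb Z$. There is a surjection $\ell:\mc C\to M$ onto a line bundle on $D$ such that $\ell(\sigma)\neq0$ for every $\sigma\in H^0(X,\mc C\otimes A^m)$ that does not vanish at a general point of $D$.
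\end{lemma}

\begin{proof}
The sheaf $\mc C$ is locally free along a dense open subset $D^\circ\subset D$. Let $H$ be the finite-dimensional space of restrictions to $D^\circ$ of global sections of $\mc C\otimes A^m$. There are distinct points $x_1,\dots,x_t\in D^\circ$ and linear forms $\lambda_j$ on the fibres of $\mc C$ at $x_j$ such that the map $\sigma\mapsto(\lambda_j(\sigma(x_j)))_j$ is injective on $H$. Indeed, since $\dim D\geq1$, a non-zero element of the kernel is non-zero at some point not yet chosen, and adding that point makes the kernel smaller.

For large $k$, the sheaf $\mc{H}om(\mc C,\mc O_D)\otimes A^k$ is globally generated, and its sections take arbitrary values at $x_1,\dots,x_t$. Set $M=A^k|_D$. The maps $\ell:\mc C\to M$ that are injective on $H$ then form a non-empty Zariski open set.

The restriction of a general $\ell$ to the locally free summand is a general section of a globally generated bundle on $D$ of rank greater than $\dim D$. It has no zeros, so a general $\ell$ is also surjective.
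\end{proof}

\begin{proposition}\label{modification}
Let $\mc F$ be a non-zero torsion-free sheaf with $\mu_{\min}(\mc F)>0$. There is a number $a>0$ such that, for every sufficiently large $r$, there exist a rank-$r$ vector bundle $E$ of degree $-a$, an inclusion $\mc F^*\subset E$ and a non-zero map $p:E\to\mc O_X$ with the following properties:
\begin{enumerate}
\item[(a)] $p$ vanishes on $\mc F^*$;
\item[(b)] every subsheaf of $E$ that is not contained in $\mc F^*$ has degree at most $-a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $A$ very ample with $\mc F\otimes A$ globally generated, and set $a=\deg A$. Dualising a surjection $(A^{-1})^{\oplus N}\to\mc F$ gives an inclusion $\mc F^*\subset A^{\oplus N}$ with torsion-free quotient $\mc C_0$. Fix a number $b\geq a$ that bounds from above the slopes of the subsheaves of $\mc C_0$. Take any $r$ such that
\begin{equation}\label{large}
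r\geq N+n\qquad\text{and}\qquad ra\geq a+b,
\end{equation}
and set
\[ G=A^{\oplus N}\oplus A^{\oplus(r-1-N)}\oplus\mc O_X,\qquad
\mc C=G/\mc F^*=\mc C_0\oplus A^{\oplus(r-1-N)}\oplus\mc O_X. \]
Then $\deg G=(r-1)a$ and $\mu_{\max}(\mc C)\leq b$.

Let $m$ be the integer given by Lemma \ref{bounded} for $G$ and $c=-a$. Choose a smooth connected divisor $D\in|A^r|$, and let $\ell:\mc C\to M$ be given by Lemma \ref{quotient}. We define $E$ by the exact sequence
\[ 0\rightarrow E\rightarrow G\rightarrow M\rightarrow0, \]
where $G\to M$ is the composite of $\ell$ with the projection onto $\mc C$. Since $M$ is a line bundle on a smooth divisor, $E$ is locally free. It contains $\mc F^*$, and its degree is $(r-1)a-ra=-a$. The projection of $G$ onto its last summand restricts to a non-zero map $p$ satisfying (a).

To prove (b), suppose that $\mc S\subset E$ is not contained in $\mc F^*$ and that $\deg\mc S>-a$. Let $\bar{\mc S}$ be its saturation in $G$, and let $\mc S'\neq0$ be the image of $\bar{\mc S}$ in $\mc C$. As $\mu_{\max}(\mc F^*)<0$, we have
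\[ \deg\mc S'=\deg\bar{\mc S}-\deg(\bar{\mc S}\cap\mc F^*)\geq\deg\bar{\mc S}>-a, \]
so that $\mu(\mc S')>-a$.

The map $\mc S'\to\mc C$ does not vanish at a general point of $D$. Otherwise, it would give an inclusion $\mc S'(D)\subset\mc C^{**}$ and hence $-a+ra<b$, contrary to \eqref{large}. Now $\bar{\mc S}\otimes A^m$ is globally generated. One of its sections therefore has an image in $\mc C\otimes A^m$ that does not vanish at a general point of $D$. By the choice of $\ell$, the map $\bar{\mc S}\to M$ is non-zero. Its image has rank one on $D$, so
\[ \deg\mc S\leq\deg(\bar{\mc S}\cap E)=\deg\bar{\mc S}-ra. \]
Finally, $G$ is globally generated, so $\deg(G/\bar{\mc S})\geq0$ and $\deg\bar{\mc S}\leq(r-1)a$. We obtain $\deg\mc S\leq-a$, a contradiction.
\end{proof}

\subsection{Higgs fields}

We can now complete the criterion for a fixed metric.

\begin{theorem}\label{criterion}
Let $V$ be a vector bundle on a projective manifold with a Gauduchon metric. The following are equivalent:
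\begin{enumerate}
\item $\mu_{\max}(V)>0$.
\item There is a stable $V$-pair whose field is non-zero and nilpotent.
\item There is a semistable $V$-pair whose underlying bundle is not semistable.
\end{enumerate}
When they hold, in every sufficiently large rank there are two stable $V$-pairs with nilpotent fields of span $V_+$, such that the underlying bundle is stable for one and not semistable for the other.
\end{theorem}

\begin{proof}
By Proposition \ref{nilpotent}, each of (2) and (3) implies (1). It remains to deduce the last assertion from (1). Apply Proposition \ref{modification} to $\mc F=V_+$, set $\mu_0=\mu_{\min}(\mc F)$, and take $r$ so large that $a/r<\mu_0/2$.

The bundle $E$ is stable. Indeed, its slope is $-a/r$. A subsheaf of $\mc F^*$ has slope at most $-\mu_0$, and any other subsheaf of rank $s<r$ has slope at most $-a/s$.

The composite $V^*\to\mc F^*\subset E$ is a section $\psi$ of $E\otimes V$. Define $\phi(e)=p(e)\psi$. Since $p$ vanishes on $\mc F^*$, we have $\phi(\lambda)\phi(\lambda')=0$ for all $\lambda,\lambda'$. Thus $\phi$ is nilpotent and $\phi\wedge\phi=0$. At a general point, $\phi(\lambda)=0$ if and only if $\lambda$ vanishes on $\mc F$, so the span of $\phi$ is $V_+$. This gives the first pair.

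For the second, take $E'=E\oplus\mc O_X$ with $\phi'(e,t)=t\psi\in E\otimes V$. Again, all products $\phi'(\lambda)\phi'(\lambda')$ vanish and the span is $V_+$. The slope of $E'$ is $-a/(r+1)$, so the summand $\mc O_X$ destabilises the bundle. To see that the pair is stable, let $\mc S\subset E'$ be a non-zero invariant subsheaf of rank at most $r$. If $\mc S\subset E$, then $\mu(\mc S)\leq-a/r<\mu(E')$. Otherwise, invariance forces $\mc S_0=\mc S\cap E$ to have rank $s\geq1$. We then have $\rank\mc S=s+1$ and $\deg\mc S\leq\deg\mc S_0$. If $\mc S_0\subset\mc F^*$, then
\[ \mu(\mc S)\leq-\frac{s\mu_0}{s+1}\leq-\frac{\mu_0}{2}<\mu(E'). \]
If not, then $\deg\mc S\leq-a$, and $\mu(\mc S)\leq-a/r<\mu(E')$.
\end{proof}

\begin{remark}
For $V=\mc T_X^*$, the theorem says that every semistable Higgs bundle has a semistable underlying bundle if and only if $\mu_{\min}(\mc T_X)\geq0$.
\end{remark}

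\section{Co-Higgs bundles in the projective case}\label{projective}

In this section, $X$ is projective and $V=\mc T_X$. The geometric meaning of the positive part of $\mc T_X$ is given by the following results.

\begin{theorem}[Boucksom--Demailly--P\u aun--Peternell \cite{BDPP}, Campana--P\u aun \cite{CP}]\label{CP}
\leavevmode
\begin{enumerate}
\item[(a)] $X$ is uniruled if and only if $K_X$ is not pseudoeffective.
\item[(b)] If $K_X$ is pseudoeffective, so is the determinant of every torsion-free quotient of $\mc T_X^*$.
\item[(c)] A foliation $\mc F\subset\mc T_X$ with $\mu_{\min}(\mc F)>0$ for some movable class has algebraic leaves, and the closure of a general leaf is rationally connected.
\end{enumerate}
\end{theorem}

Combined with the previous two sections, they give our main result.

\begin{theorem}\label{main}
Let $X$ be a projective manifold.
\begin{enumerate}
\item If $X$ is uniruled, then $\deg_gK_X<0$ for some Gauduchon metric $g$. For any such $g$ and every sufficiently large $r$, there is a stable rank-$r$ bundle with a non-zero nilpotent co-Higgs field.
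\item If $X$ is not uniruled then, for every Gauduchon metric, the stable co-Higgs bundles are exactly the $f_*(W,\xi)$, where $f:Y\to X$ is a connected finite \'etale cover, $W$ is a stable bundle and $\xi$ is a primitive vector field on $Y$.
\end{enumerate}
Consequently, $X$ has a non-trivial stable co-Higgs bundle for some Gauduchon metric if and only if it is uniruled or $h^0(Y,\mc T_Y)>h^0(X,\mc T_X)$ for some connected finite \'etale cover $Y$.
\end{theorem}

\begin{proof}
If $X$ is uniruled, a metric with $\deg K_X<0$ exists by Theorem \ref{CP}(a) and (F3). Then $\mu_{\max}(\mc T_X)\geq\mu(\mc T_X)>0$, and Theorem \ref{criterion} applies.

If $X$ is not uniruled, parts (a) and (b) of Theorem \ref{CP} give $\mu_{\min}(\mc T_X^*)\geq0$ for every metric. Hence $(\mc T_X)_+=0$. Since $f^*\mc T_X=\mc T_Y$, the remaining statements follow from Theorem \ref{etale} and Corollary \ref{newsections}.
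\end{proof}

On a Fano manifold, the first part applies to every Gauduchon metric. At the other extreme, we have:

\begin{corollary}
Suppose that $X$ is not uniruled. If $X$ is of general type, or has finite fundamental group, or has non-zero topological Euler characteristic, then every stable co-Higgs bundle on $X$ has $\phi=0$.
\end{corollary}

\begin{proof}
Otherwise, some finite \'etale cover $Y$ has a vector field $\xi\neq0$. Since $Y$ is not uniruled, $\mathrm{Aut}^0(Y)$ contains no linear algebraic group of positive dimension. It is therefore a non-zero abelian variety. Such a group acts with finite stabilisers, and maps to the Albanese variety of $Y$ with finite kernel \cite{Matsumura}. Thus $\xi$ has no zeros, $b_1(Y)>0$, and $\mathrm{Aut}(Y)$ is infinite. This contradicts each of the three hypotheses.
\end{proof}

\begin{example}
Let $T$ be an elliptic curve, and let $Z$ be a product of $n-1$ curves of genus 1 or 3 with a free involution $\iota$. Let $X$ be the quotient of $Y=T\times Z$ by $(t,z)\mapsto(-t,\iota z)$. The vector field $\partial/\partial t$ is anti-invariant, so $f_*(\mc O_Y,\partial/\partial t)$ is a non-trivial stable rank-2 co-Higgs bundle. The second case of Theorem \ref{main} therefore produces non-trivial examples in each Kodaira dimension $0,\dots,n-1$.
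\end{example}

The spans of nilpotent fields detect more than uniruledness.

\begin{theorem}
A projective manifold $X$ is rationally connected if and only if, for some Gauduchon metric, there is a stable bundle with a nilpotent co-Higgs field of span $\mc T_X$.
\end{theorem}

\begin{proof}
If such a field exists, then $\mu_{\min}(\mc T_X)>0$ by Proposition \ref{span}. So $X$ is rationally connected by Theorem \ref{CP}(c).

Conversely, let $\alpha$ be the class of a very free rational curve, let $A$ be ample, and let $\mc Q$ be a non-zero torsion-free quotient of $\mc T_X$. A general deformation of the curve avoids the singular set of $\mc Q$, and $\mc T_X$ is ample on it. Hence $c_1(\mc Q)\cdot\alpha\geq1$. The numbers $c_1(\mc Q)\cdot A^{n-1}$ are bounded below independently of $\mc Q$. For small $\varepsilon>0$, all the quotients $\mc Q$ thus have positive degree on $\alpha+\varepsilon A^{n-1}$.

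This class lies in the interior of the movable cone. By a theorem of Toma \cite{Toma}, intersection with such a class is the degree function of a Gauduchon metric. For this metric $(\mc T_X)_+=\mc T_X$, and Theorem \ref{criterion} gives the required field.
\end{proof}

We end this section with the rank-2 case.

\begin{proposition}\label{ranktwo}
Fix a Gauduchon metric on $X$. A non-trivial stable rank-2 co-Higgs bundle exists if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\mc T_X$ has an invertible subsheaf of positive degree;
\item[(b)] some connected \'etale double cover of $X$ has a non-zero anti-invariant vector field.
\end{enumerate}
The field can be chosen nilpotent exactly when (a) holds, and $X$ is then birational to a conic bundle.
\end{proposition}

\begin{proof}
Commuting elements of $\mathfrak{sl}(2,\mathbb C)$ are proportional. The span $M$ of a non-trivial field on a rank-2 bundle is therefore a reflexive sheaf of rank one, that is, a line bundle. A stable co-Higgs bundle with span $M$ is also a stable $M$-pair. If $\deg M>0$, then (a) holds. Otherwise, Theorem \ref{etale} applied to $V=M$ shows that (b) holds and that the field is not nilpotent.

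Conversely, (b) gives a non-trivial stable pair by Lemma \ref{direct}. In case (a), let $M\subset\mc T_X$ have positive degree, and give $M\oplus\mc O_X$ the nilpotent field $M\to\mc O_X\otimes\mc T_X$. Its only saturated invariant subsheaf of rank one is $\mc O_X$, so it is stable. Finally, the saturation of $M$ is a foliation by rational curves by Theorem \ref{CP}(c).
\end{proof}

\begin{corollary}
A Fano manifold of Picard number one has a non-trivial stable rank-2 co-Higgs bundle if and only if it is $\mathbb P^n$.
\end{corollary}

\begin{proof}
Fano manifolds are simply connected, which excludes (b). In (a), the subsheaf is ample. By Wahl's theorem \cite{Wahl}, $\mc T_X$ has an ample invertible subsheaf if and only if $X\simeq\mathbb P^n$.
\end{proof}

\section{Co-Higgs bundles in the surface case}\label{surfaces}

Let $X$ now be any compact complex surface. There may be no divisors along which to modify a bundle. However, saturated subsheaves of $\mc T_X$ are locally free, so the following variant of the canonical co-Higgs bundle is enough; compare \cite{RayanP2,BM}.

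\begin{example}\label{canonical}
Let $F\subset\mc T_X$ be a semistable locally free subsheaf of positive slope. Give $E=F\oplus\mc O_X$ the nilpotent field $F\to\mc O_X\otimes\mc T_X$. Every non-zero invariant subsheaf $\mc S$ meets $\mc O_X$ non-trivially. If its image in $F$ has rank $s$, then $\mu(\mc S)\leq\frac{s}{s+1}\mu(F)$. This is less than $\mu(E)$ when $s<\rank F$, so the pair is stable.
\end{example}

Together with Proposition \ref{nilpotent}, this shows that a stable co-Higgs bundle with non-zero nilpotent field exists if and only if $\mu_{\max}(\mc T_X)>0$. We first test this condition on the Inoue surfaces \cite{Inoue}. They are quotients of $\mathbb H\times\mathbb C$, on which we use coordinates $(w,z)$.

\begin{example}\label{inoue}
For a surface of type $S_M$, the covering group is generated by translations that are real in $w$, and by a map $(w,z)\mapsto(\alpha w,\beta z)$ with $\alpha|\beta|^2=1$. The formula $|\partial/\partial z|^2=\operatorname{Im}w$ therefore defines a metric on the line subbundle of $\mc T_X$ spanned by $\partial/\partial z$. Its curvature form is
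\[ -i\partial\bar\partial\log\operatorname{Im}w=\frac{i\,dw\wedge d\bar w}{4(\operatorname{Im}w)^2}, \]
so this subbundle has positive degree for every Gauduchon metric. These surfaces thus carry stable co-Higgs bundles with non-zero nilpotent field, although they contain no curves.

For a surface of type $S^+$, the vector field $\partial/\partial z$ is invariant. It gives an exact sequence
\begin{equation}\label{extension}
0\rightarrow\mc O_X\rightarrow\mc T_X\rightarrow L\rightarrow0,
\end{equation}
and the Poincar\'e metric of $\mathbb H$ induces a metric of semipositive curvature on $L^{-1}$. A surface of type $S^-$ has an \'etale double cover of type $S^+$.
\end{example}

\begin{theorem}
Let $X$ be a compact complex surface with minimal model $X_0$.
\begin{enumerate}
\item If $\kappa(X)=-\infty$ and $X_0$ is not an Inoue surface of type $S^\pm$, then $X$ has a stable co-Higgs bundle with non-zero nilpotent field for some Gauduchon metric.
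\item In all other cases, and for every Gauduchon metric, the stable co-Higgs bundles are exactly the $f_*(W,\xi)$ of Theorem \ref{etale}. None of them has a non-zero nilpotent field.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F3), we have $\mu_{\max}(\mc T_X)>0$ for some metric if and only if $\mc T_X$ has a subsheaf $\mc F$ such that $(\det\mc F)^{-1}$ is not pseudoeffective. This property passes from $X_0$ to $X$. Indeed, a subsheaf of $\mc T_{X_0}$ agrees with a subsheaf of $\mc T_X$ away from the exceptional curves, and pseudoeffectivity is preserved by pushing forward.

Suppose that $\kappa(X)=-\infty$. By the Enriques--Kodaira classification \cite{BHPV} and Bogomolov's theorem \cite{Teleman1}, $X_0$ is rational or ruled, a Hopf surface, an Inoue surface, or a class VII surface with $b_2>0$. Rational and ruled surfaces are uniruled, so their canonical bundles are not pseudoeffective. A Hopf surface has a finite \'etale cover with a non-zero effective anticanonical divisor, so $\deg K_{X_0}<0$. A minimal class VII surface with $b_2>0$ has a Gauduchon metric with $\deg K_{X_0}<0$, by a result of Teleman \cite{Teleman2}. Type $S_M$ is covered by Example \ref{inoue}. This proves (1).

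For (2), it is enough to show that $\mu_{\max}(\mc T_X)\leq0$ for every metric. Suppose first that $X$ is K\"ahler, so that $\kappa(X)\geq0$. Then $\deg\mc T_X\leq0$. Moreover, Brunella \cite{Brunella} proved that a foliation by curves on a compact K\"ahler manifold has pseudoeffective canonical bundle unless it is a foliation by rational curves. As $X$ is not uniruled, rank-1 subsheaves of $\mc T_X$ also have non-positive degree.

In the remaining cases, $X_0$ has a finite \'etale cover $Y_0$ that is either an Inoue surface of type $S^+$ or a principal elliptic bundle over a curve of positive genus \cite{BHPV,Wall}. In both cases, $\mc T_{Y_0}$ is an extension of the form \eqref{extension} with $L^{-1}$ semipositive. The tangent bundle of $Y=X\times_{X_0}Y_0$ is a subsheaf of the pullback of this extension, so $\mu_{\max}(\mc T_Y)\leq0$ for every metric. Since $Y\to X$ is \'etale, the same holds for $X$.
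\end{proof}

We conclude by showing that, from dimension three on, nilpotent fields on non-K\"ahler manifolds no longer force negative Kodaira dimension.

\begin{example}
The twistor space of a two-dimensional complex torus is the quotient of the total space of $\mc O_{\mathbb P^1}(1)^{\oplus2}$ by a lattice of sections. Pull it back along the double cover $B\to\mathbb P^1$, where $B$ is a hyperelliptic curve of genus at least 4. This gives one of Blanchard's threefolds $q:X\to B$ \cite{Blanchard}. If $M$ is the pullback of $\mc O_{\mathbb P^1}(1)$ to $B$, then
\[ \mc T_{X/B}\simeq q^*M^{\oplus2},\qquad K_X\simeq q^*(K_B\otimes M^{-2}). \]
Hence $\kappa(X)=1$. The subbundle $q^*M\subset\mc T_X$ is the line bundle of a non-zero effective divisor. By the argument of Example \ref{canonical}, $q^*M\oplus\mc O_X$ is a stable co-Higgs bundle with non-zero nilpotent field, for every Gauduchon metric.
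\end{example}

\end{document}
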